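\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vpi}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of bounded reduction]{A short proof of bounded reduction
for Chevalley groups of types $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chevalley groups, bounded reduction, polynomial rings, prime avoidance}
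\subjclass[2020]{19B14 (primary), 19B10, 20G35, 20G41 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Gvozdevsky's theorem on bounded reduction for the
embeddings $D_5\le E_6$ and $E_6\le E_7$ over polynomial rings. One prime
avoidance argument replaces the case-by-case calculations with weight diagrams,
and one substitution replaces the induction on the number of variables. The
resulting bound is linear rather than quadratic in the number of variables, and
the ring of coefficients need not be Jacobson.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of elementary transformations needed to
move an element of an exceptional Chevalley group over a polynomial ring into a
subgroup of smaller rank.

Over rings of algebraic integers, Chevalley groups of rank at least two are
boundedly generated by root elements, see \cite{CarterKeller}, \cite{Tavgen}. For
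more general rings one asks only for \emph{bounded reduction}: a bounded number
of root elements should take any element into a fixed subsystem subgroup. This
is the quantitative form of surjective stability for $K_1$. Over rings of small
dimension, stability for exceptional groups was established by Stein
\cite{Stein}, Plotkin \cite{Plotkin93}, \cite{PlotkinE7} and Gvozdevsky
\cite{GvozK1}.

Suslin \cite{Suslin} showed that for the special linear group over a polynomial
ring the stable range depends only on the dimension of the ring of coefficients.
Vaserstein \cite{Vas} supplied a bound in this setting. Gvozdevsky carried
Vaserstein's method over to orthogonal groups in \cite{GvozOrt}, and to the
groups of types $E_6$ and $E_7$ in \cite{Gvoz}. We prove the following
strengthening of the main theorem of \cite{Gvoz}.

\begin{thm}\label{main}
Let $C$ be a commutative Noetherian ring of Krull dimension $D$, and let
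$A=C[x_1,\ldots,x_n]$. Suppose that either
\begin{enumerate}
\item[(a)] $\Delta\le\Phi$ is the embedding $D_5\le E_6$ and $D\le 3$, or
\item[(b)] $\Delta\le\Phi$ is the embedding $E_6\le E_7$ and $D\le 4$.
\end{enumerate}
Then for every $g\in G(\Phi,A)$ there is a product $\eps$ of at most $N$
elementary root elements such that $\eps g\in G(\Delta,A)$, where
\[
N=\begin{cases}
62(D+n)+176 &\text{in case {\rm(a)},}\\
96(D+n)+288 &\text{in case {\rm(b)}.}
\end{cases}
\]
If $D+n\le3$ in case {\rm(a)}, or $D+n\le4$ in case {\rm(b)}, then one can take
$N=73$ or $N=123$ respectively.
\end{thm}

The bounds stated in \cite[Theorem~1.1]{Gvoz} are
\[
36n^2+(72D+80)n+92\qquad\text{and}\qquad 52n^2+(104D+249)n+244,
\]
the second under the extra assumption that $C$ is a Jacobson ring. Ours are never
larger. This is clear when the last sentence of Theorem~\ref{main} applies.
Otherwise $n\ge1$ and $d=D+n\ge4$, so that
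\begin{align*}
36n^2+(72D+80)n+92&\ge 72D+116n+92\ge 72d+136\ge 62d+176,\\
52n^2+(104D+249)n+244&\ge 104D+301n+244\ge104d+441\ge 96d+288.
\end{align*}

We keep the plan of Suslin and Vaserstein, which \cite{Gvoz} also follows: first
make a coordinate monic, and then shift the variable in several small steps. Two
things make the proof shorter.

The first is a general position lemma (Lemma~\ref{general}). Its proof uses an
uncontrolled number of root elements, but all of them belong to positive roots,
so their product can be rewritten with $|\Phi^+|$ factors. This one lemma does
the work of the stability theorems of \cite{PlotkinE7} and \cite{GvozK1}, of
their adaptation to monic polynomials in \cite[Sections~3 and~6]{Gvoz}, and of the
calculations in \cite[Lemma~7.7]{Gvoz}. The second is a substitution
(Lemma~\ref{curve}) that removes all the variables at once.

The two root systems are treated together. Beyond the basic theory of Noetherian
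rings and Chevalley groups, we quote only two classical facts,
Lemmas~\ref{leading} and~\ref{CM}, both of which the proof in \cite{Gvoz} needs as
well. The partial results of \cite{Gvoz} on $E_8$ are not considered here.

Section~\ref{Prelim} fixes the notation, and Section~\ref{GenPos} contains the
general position lemma. In Section~\ref{Reduction} we derive Theorem~\ref{main}
from two propositions, which are proved in Sections~\ref{Monic} and~\ref{Elim}.

\section{Preliminaries and notation}\label{Prelim}

\subsection*{Rings, ideals and heights}

All rings are commutative with $1$, and $\dim$ denotes Krull dimension. We write
$\langle r_1,\ldots,r_j\rangle$ for the ideal generated by $r_1,\ldots,r_j$, and
$\hgt I$ for the height of an ideal $I$. The unit ideal has infinite height.

A polynomial in $C[x_1,\ldots,x_n]$ is \emph{lexicographically monic} if its
largest monomial for the lexicographic order with $x_1>\ldots>x_n$ has
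coefficient $1$. For $n=0$ the only such polynomial is $1$.

\begin{lem}[{\cite[Lemma~10.4]{VasSus}; see also \cite[Chapter~III]{Lam}}]
\label{leading}
Let $R$ be a Noetherian ring and $I$ an ideal of $R[x]$. The leading coefficients
of the elements of $I$, together with $0$, form an ideal of $R$ of height at
least $\hgt I$.
\end{lem}

\subsection*{Chevalley groups}

Let $\Phi$ be $E_6$ or $E_7$, with simple roots $\alpha_i$ and fundamental weights
$\vpi_i$ numbered as in \cite{Bourbaki}. Let $G(R)=G(\Phi,R)$ be the simply
connected Chevalley group, and let $E(R)^{\le N}$ be the set of products of at
most $N$ elementary root elements $x_\alpha(t)$, $\alpha\in\Phi$, $t\in R$.

We fix a weight $\vpi$ and a chain of simple roots $\beta_1,\ldots,\beta_k$ as in
the table below. For $i=1,2$, let $\Sigma_i$ be the set of positive roots whose
expansion involves $\beta_i$.
\[
\begin{array}{c|c|c|c|c|c|c}
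\Phi&\vpi&k&\beta_1,\ldots,\beta_k&|\Phi^+|&|\Sigma_1|&|\Sigma_2|\\ \hline
E_6&\vpi_1&4&\alpha_1,\alpha_3,\alpha_4,\alpha_5&36&16&25\\
E_7&\vpi_7&5&\alpha_7,\alpha_6,\alpha_5,\alpha_4,\alpha_3&63&27&42
\end{array}
\]
Deleting $\beta_1$ from the Dynkin diagram leaves $\Delta$, and deleting $\beta_2$
leaves $A_1+A_4$ or $A_1+D_5$. This gives the last two columns. Since $\beta_2$ is
the only neighbour of $\beta_1$, we have $\Sigma_1\setminus\Sigma_2=\{\beta_1\}$.
The hypothesis of Theorem~\ref{main} says that $D<k$.

Let $U(R)$, $U_i(R)$ and $U_i^-(R)$ be the subgroups generated by the root
elements for $\Phi^+$, $\Sigma_i$ and $-\Sigma_i$ respectively. An element of any
of these groups is uniquely a product with one factor $x_\alpha(t_\alpha)$ for each
root $\alpha$ of the corresponding set, in any prescribed order. In particular,
$U(R)\subseteq E(R)^{\le|\Phi^+|}$.

\subsection*{Minuscule representations}

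Let $V(R)$ be the representation with highest weight $\vpi$, let $\Lambda$ be its
set of weights, and let $\nu$ be the lowest weight. This representation is
minuscule; see \cite{Matsumoto}, \cite{Atlas} for the following standard facts.
The Weyl group is transitive on $\Lambda$. For $\lambda\in\Lambda$ and
$\alpha\in\Phi$ we have $(\lambda,\alpha^\vee)\in\{0,\pm1\}$, and
$\lambda-\alpha\in\Lambda$ if and only if $(\lambda,\alpha^\vee)=1$. The module
$V(R)$ has a basis of weight vectors $e_\lambda$, $\lambda\in\Lambda$, in which
root elements act on the coordinates of a column $b$ by
\begin{equation}\label{action}
(x_\alpha(t)b)_\lambda=b_\lambda\pm t\,b_{\lambda-\alpha}.
\end{equation}
Here $b_\mu=0$ for $\mu\notin\Lambda$, and the sign depends only on $\lambda$ and
$\alpha$. A column is \emph{unimodular} if its coordinates generate the unit
ideal.

The \emph{depth} of a weight $\lambda$ is the sum of the coefficients of
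$\vpi-\lambda$ in the simple roots. For every weight $\lambda\ne\vpi$ there is a
simple root $\alpha$ with $\lambda+\alpha\in\Lambda$.

Put $\lambda_1=\vpi$ and $\lambda_{i+1}=\lambda_i-\beta_i$ for $1\le i\le k$, and
abbreviate $e_{\lambda_i}$, $b_{\lambda_i}$ to $e_i$, $b_i$. The weights
$\lambda_1,\ldots,\lambda_k$ are
\begin{align*}
&\vpi_1,\quad \vpi_3-\vpi_1,\quad \vpi_4-\vpi_3,\quad \vpi_2+\vpi_5-\vpi_4
&&\text{for }E_6,\\
&\vpi_7,\quad \vpi_6-\vpi_7,\quad \vpi_5-\vpi_6,\quad \vpi_4-\vpi_5,\quad
\vpi_2+\vpi_3-\vpi_4&&\text{for }E_7.
\end{align*}
For $i<k$, the only simple root that can be subtracted from $\lambda_i$ is
$\beta_i$. Hence \emph{$\lambda_1,\ldots,\lambda_k$ are the only weights of depth
less than $k$}.

The roots $\beta_1,\ldots,\beta_k$ span a subsystem of type $A_k$. We regard
$\SL_{k+1}(R)$, and its upper left blocks $\SL_2(R)$ and $\SL_4(R)$, as subgroups
of $G(R)$ accordingly. Elementary transvections are then root elements. For a
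suitable choice of the signs of the $e_i$, the group $\SL_{k+1}(R)$ acts on the
coordinates $b_1,\ldots,b_{k+1}$ by matrix multiplication. The group $\SL_2(R)$
lies in the Levi subgroup obtained by deleting $\beta_2$, so it normalises
$U_2^-(R)$.

\begin{lem}[Chevalley--Matsumoto decomposition, \cite{Matsumoto}, \cite{Stein}]
\label{CM}
If $g\in G(R)$ and $(ge_1)_1=1$, then $g\in U_1^-(R)\,U_1(R)\,G(\Delta,R)$.
\end{lem}

The groups $U_1(R)$ and $G(\Delta,R)$ fix $e_1$. So a column $b\in G(R)e_1$ with
$b_1=1$ lies in $U_1^-(R)e_1$. As every root in $\Sigma_1$ involves $\beta_1$ with
coefficient exactly $1$, the parameters can be read off from \eqref{action}:
\begin{equation}\label{cell}
b=\rho(b)e_1,\qquad\text{where}\quad
\rho(b)=\prod_{\gamma\in\Sigma_1}x_{-\gamma}(\pm b_{\vpi-\gamma})
\end{equation}
and the signs do not depend on $b$. If in addition $b_2=0$, then the factor with
$\gamma=\beta_1$ is trivial, and therefore $\rho(b)\in U_2^-(R)$.

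\section{Columns in general position}\label{GenPos}

\begin{defn}
Let $b\in V(R)$ be unimodular. For a prime ideal $\p$ of $R$, let $\ell_b(\p)$ be
the least depth of a weight $\lambda$ with $b_\lambda\notin\p$. We call $\p$
\emph{bad} for $b$ if $\ell_b(\p)>\hgt\p$. The column $b$ is \emph{in general
position} if it has no bad primes.
\end{defn}

If $j\le k$ and $\p$ contains $b_1,\ldots,b_j$, then $\ell_b(\p)\ge j$. Thus a
column in general position satisfies
\begin{equation}\label{height}
\hgt\langle b_1,\ldots,b_j\rangle\ge j\qquad\text{for }j\le k.
\end{equation}
We use prime avoidance in the following form.

\begin{lem}\label{avoid}
Let $\p_1,\ldots,\p_r$ be distinct primes of $R$. For each $i$, let $f_i$ be a
polynomial over $R$ of degree at most one that is nonzero modulo $\p_i$. Then
there is a finite set $F\subseteq R$ such that every translate $t_0+F$,
$t_0\in R$, contains an element $t$ with $f_i(t)\notin\p_i$ for all $i$.
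\end{lem}

\begin{proof}
Number the primes so that $\p_j\not\subseteq\p_i$ for $j<i$, and choose
$a_i\notin\p_i$ lying in all $\p_j$ with $j<i$. Start with $t=t_0$. For
$i=1,\ldots,r$ in turn, replace $t$ by $t+a_i$ if $f_i(t)\in\p_i$. Since $f_i$ has
at most one zero in $R/\p_i$, this secures the $i$-th condition, and it does not
affect the earlier ones. So we can take for $F$ the set of all subsums of
$a_1+\ldots+a_r$.
\end{proof}

\begin{lem}\label{general}
Let $R$ be a Noetherian ring of finite dimension, and let $b\in V(R)$ be
unimodular.
\begin{enumerate}
\item[(a)] There is $u\in U(R)$ such that $ub$ is in general position.
\item[(b)] If $b$ is in general position and $\alpha$ is a simple root, then there
is a finite set $F\subseteq R$ every translate of which contains an element $t$
such that $x_\alpha(t)b$ is in general position.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\ge0$, and suppose that $b$ has no bad primes of height less than $h$. Then
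the set
\[
P=\{\p\colon \hgt\p\le h\ \text{ and }\ \ell_b(\p)\ge\hgt\p\}
\]
is finite. Indeed, let $\p\in P$ have height $j$, and let $I_j$ be the ideal
generated by the coordinates of $b$ of depth less than $j$. Then $\p$ contains
$I_j$. A prime $\q\subsetneq\p$ does not, because $\ell_b(\q)\le\hgt\q<j$. So
$\p$ is one of the finitely many minimal primes over $I_j$.

Let $\alpha$ be a simple root and $b'=x_\alpha(t)b$. Since
$b_\lambda=b'_\lambda\mp tb'_{\lambda-\alpha}$, we have
$\ell_{b'}(\p)\le\ell_b(\p)+1$ for all $\p$. Therefore, whatever $t$ is, a prime of
height at most $h$ outside $P$ is not bad for $b'$. For each $\p\in P$, pick a
weight $\lambda=\lambda(\p)$ of depth $\ell_b(\p)$ with $b_\lambda\notin\p$, and
impose on $t$ the condition
\begin{equation}\label{keep}
b'_\lambda=b_\lambda\pm tb_{\lambda-\alpha}\notin\p.
\end{equation}
It guarantees that $\ell_{b'}(\p)\le\ell_b(\p)$. Lemma~\ref{avoid} applies to
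these conditions, and for $h=\dim R$ it gives~(b).

To prove (a), suppose that a prime $\q$ of height $h$ is bad for $b$. Then
$\q\in P$ and $\mu=\lambda(\q)\ne\vpi$, so we can choose the simple root $\alpha$
with $\mu+\alpha\in\Lambda$. At $\q$, replace \eqref{keep} by the condition
\[
b'_{\mu+\alpha}=b_{\mu+\alpha}\pm tb_\mu\notin\q,
\]
which guarantees that $\ell_{b'}(\q)<\ell_b(\q)$. Choose $t$ by Lemma~\ref{avoid}.
Passing from $b$ to $b'$ creates no new bad primes of height at most $h$, and it
strictly decreases the finite sum $\sum(\ell_b(\p)-h)$ over the bad primes of
height $h$. After finitely many repetitions no bad primes of height at most $h$
remain. We do this for $h=0,1,\ldots,\dim R$ in turn. All the root elements used
lie in $U(R)$.
\end{proof}

\begin{rem}
For unimodular rows, the counterpart of \eqref{height} is the classical argument
behind Bass's stable range theorem; see \cite{Bass} and \cite[Lemma~2.4]{vdK}.
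One may also view part (a) as an analogue over rings of the dimension statement in
Kleiman's transversality theorem \cite{Kleiman}.
\end{rem}

\section{Reduction of Theorem \ref{main} to Propositions \ref{MakeMonic}
and \ref{Endpoints}}\label{Reduction}

Put
\[
M=|\Phi^+|+k+1=\begin{cases}41&\text{for }E_6,\\69&\text{for }E_7,\end{cases}
\qquad
L=2|\Sigma_2|+12=\begin{cases}62&\text{for }E_6,\\96&\text{for }E_7.\end{cases}
\]

\begin{prop}\label{MakeMonic}
Let $C$ be a Noetherian ring with $\dim C<k$, let $A=C[x_1,\ldots,x_n]$, and let
$b\in V(A)$ be unimodular. Then there is
\[
\eps\in E(A)^{\le k+1}U(A)\subseteq E(A)^{\le M}
\]
such that $(\eps b)_1$ is lexicographically monic. In particular, if $n=0$, then
$(\eps b)_1=1$.
\end{prop}

\begin{prop}\label{Endpoints}
Let $R$ be a Noetherian ring of finite dimension $d$, and let
$v=v(y)\in G(R[y])e_1$ be a column whose lowest coordinate $v_\nu$ is monic. Then
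\[
v(1)\in U(R)\,E(R)^{\le L(d+1)}\,v(0).
\]
\end{prop}

The two propositions are linked by a variant of Nagata's substitution from the
proof of Noether normalisation. The difference is that $y$ is an additional
variable.

\begin{lem}\label{curve}
Let $f\in A=C[x_1,\ldots,x_n]$ be lexicographically monic. Then there is a
homomorphism of $C$-algebras $\ph\colon A\to A[y]$ such that $\ph(f)$ is monic in
$y$, and
\[
\ph(a)|_{y=0}=a,\qquad \ph(a)|_{y=1}\in C\qquad\text{for all }a\in A.
\]
\end{lem}

\begin{proof}
Choose an integer $K>\max(1,\deg f)$ and put
\[
\ph(x_i)=(1-y)x_i+y^{K^{n+1-i}}.
\]
This equals $x_i$ at $y=0$ and $1$ at $y=1$. The image of
$x_1^{j_1}\cdots x_n^{j_n}$ is monic in $y$ of degree $\sum j_iK^{n+1-i}$. For the
monomials of $f$ all $j_i$ are less than $K$, so these degrees increase strictly
with the lexicographic order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
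Put $b=ge_1$ and $d=\dim A=D+n$. By Lemma~\ref{CM}, it suffices to make the first
coordinate of $b$ equal to $1$ with $N-2|\Sigma_1|$ root elements.

If $d<k$, apply Proposition~\ref{MakeMonic} with $A$ as the ring of coefficients
and with no variables. This gives $N=M+2|\Sigma_1|$, that is, $73$ or $123$.

In general, choose $w\in G(\Z)$ in the extended Weyl group with $we_1=e_\nu$ (the
sign can be corrected by an element of the torus). It permutes the basis vectors
up to sign, and conjugation by it preserves the set of root elements. Applying
Proposition~\ref{MakeMonic} to $w^{-1}b$, we obtain a column
\[
b'=w\eps w^{-1}b\in E(A)^{\le M}b
\]
with $b'_\nu$ lexicographically monic.

Take $\ph$ from Lemma~\ref{curve} for $f=b'_\nu$, and put
$v=\ph(b')\in G(A[y])e_1$. Then $v_\nu$ is monic, $v(0)=b'$, and $v(1)$ is a
unimodular column over $C$. Proposition~\ref{MakeMonic} with no variables yields
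$\eps'\in E(C)^{\le k+1}U(C)$ such that $(\eps'v(1))_1=1$. By
Proposition~\ref{Endpoints} for $R=A$,
\[
\eps'v(1)\in E(A)^{\le k+1}\,U(A)\,E(A)^{\le L(d+1)}\,b'
\subseteq E(A)^{\le 2M+L(d+1)}\,b.
\]
So we can take $N=2M+L(d+1)+2|\Sigma_1|$, which is $62d+176$ for $E_6$ and
$96d+288$ for $E_7$.
\end{proof}

\section{Making a coordinate monic}\label{Monic}

\begin{proof}[Proof of Proposition~\ref{MakeMonic}]
By Lemma~\ref{general}(a) and \eqref{height}, after applying an element of $U(A)$
we may assume that $I=\langle b_1,\ldots,b_k\rangle$ has height at least $k$.
Apply Lemma~\ref{leading} to the variables $x_1,\ldots,x_n$ in turn. The
resulting ideal of $C$ has height at least $k>\dim C$, so it contains $1$. This
means that $I$ contains a lexicographically monic polynomial
$f=c_1b_1+\ldots+c_kb_k$.

Any $a\in A$ can be made lexicographically monic by adding a multiple of $f$: add
$(1-a)f$ if $n=0$, and $x_1^Kf$ with $K$ large if $n>0$. So $k$ transvections from
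$\SL_{k+1}(A)$ make $b_{k+1}$ lexicographically monic. In the same way, one more
transvection, adding a multiple of $b_{k+1}$ to $b_1$, makes $b_1$
lexicographically monic.
\end{proof}

\section{Shifting the variable}\label{Elim}

Proposition~\ref{Endpoints} rests on two lemmas. The first allows us to shift $y$
by multiples of a power of a suitable element $s\in R$. The second supplies
enough such elements.

\begin{lem}\label{shift}
Let $v\in G(R[y])e_1$ and $s\in R\cap\langle v_1,v_2\rangle$. Then there is
$m\ge1$ such that
\[
v(a')\in E(R)^{\le|\Sigma_2|+12}\,v(a)
\qquad\text{for all }a,a'\in R\text{ with }a'-a\in s^mR.
\]
\end{lem}

\begin{proof}
We compare $v=v(y)$ with $v'=v(y+s^2z)$ over $R[y,z]$.

\smallskip
{\bf Step 1.} Match the first two coordinates, using $12$ root elements.
\smallskip

Write $s=c_1v_1+c_2v_2$ with $c_i\in R[y]$, and $v'_i=v_i+s^2r_i$ with
$r_i\in zR[y,z]$, $i=1,2$. Define a row $q$ and a column $p$ by
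\[
q=(q_1,q_2,q_3)=\bigl((1-v_3)c_1,\ (1-v_3)c_2,\ s\bigr),\qquad
p=(sr_1,\ sr_2,\ -q_1r_1-q_2r_2)^{\mathrm T}.
\]
Then $qp=0$ and $q_1v_1+q_2v_2+q_3v_3=s$. By the first equality, in $\SL_4$ we
have
\[
\tau:=\begin{pmatrix}1_3+pq&0\\0&1\end{pmatrix}
=\begin{pmatrix}1_3&p\\0&1\end{pmatrix}
\begin{pmatrix}1_3&0\\q&1\end{pmatrix}
\begin{pmatrix}1_3&-p\\0&1\end{pmatrix}
\begin{pmatrix}1_3&0\\-q&1\end{pmatrix},
\]
so $\tau\in E(R[y,z])^{\le12}$. By the second, $(\tau v)_i=v_i+p_is=v'_i$ for
$i=1,2$. Note that $\tau=1$ at $z=0$.

\smallskip
{\bf Step 2.} Match the other coordinates over $S=R[s^{-1}][y,z]$.
\smallskip

Since $s\in R$, the substitution $y\mapsto y+s^2z$ shows that
$s\in\langle v_1',v_2'\rangle$. Hence some $\sigma\in\SL_2(S)$ takes
$(v_1',v_2')^{\mathrm T}$ to $(1,0)^{\mathrm T}$. The columns $\sigma v'$ and
$\sigma\tau v$ lie in $G(S)e_1$, both begin with $1,0$, and they agree at $z=0$. By
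\eqref{cell} and the sentence following it, the element
\[
u=\sigma^{-1}\rho(\sigma v')\,\rho(\sigma\tau v)^{-1}\sigma
\]
lies in $U_2^-(S)$, satisfies $u\tau v=v'$, and equals $1$ at $z=0$.

\smallskip
{\bf Step 3.} Clear the denominators.
\smallskip

We have $u=\prod_{\gamma\in\Sigma_2}x_{-\gamma}(\xi_\gamma)$ with
$\xi_\gamma\in zS$. For large $j$, each $\xi_\gamma(y,s^jz)$ lifts to $zR[y,z]$.
These lifts define an element $\tilde u\in U_2^-(R[y,z])$. The column
\[
\delta(y,z)=\tilde u(y,z)\,\tau(y,s^jz)\,v(y)-v(y+s^{j+2}z)
\]
vanishes over $S$, so $s^i\delta=0$ for some $i$. It also vanishes at $z=0$,
and therefore $\delta(y,s^iz)=0$. Put $m=i+j+2$. If $a'=a+s^mc$, then the equality
$\delta(a,s^ic)=0$ gives the assertion.
\end{proof}

\begin{lem}\label{prepare}
Let $\m_1,\ldots,\m_r$ be maximal ideals of $R$, and let $v\in V(R[y])$ be a
unimodular column with $v_\nu$ monic. Then there are $u\in U_2(R[y])$ and
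$s\in R\cap\langle(uv)_1,(uv)_2\rangle$ such that $s$ lies in no $\m_i$.
\end{lem}

\begin{proof}
For $r=0$ take $u=1$ and $s=0$. Otherwise put $J=\bigcap\m_i$ and $S=(R/J)[y]$.
The ring $R/J$ is a finite product of fields, so $S$ is Noetherian of dimension
one.

\smallskip
{\bf Step 1.} Find $u\in U(R[y])$ such that $b=uv$ is in general position over
$S$ and $b_1$ is monic in $R[y]$.
\smallskip

Lemma~\ref{general}(a) gives general position, since elements of $U(S)$ lift to
$U(R[y])$. The coordinate $b_\nu=v_\nu$ is still monic. Suppose that $b_\lambda$
is monic for some $\lambda\ne\vpi$, and choose a simple root $\alpha$ with
$\lambda+\alpha\in\Lambda$. Lift the finite set from Lemma~\ref{general}(b) to a
finite set $F\subseteq R[y]$. For every $K$ and either sign, there is
$t\in\pm y^K+F$ such that $x_\alpha(t)b$ is in general position over $S$. For large
$K$ and the appropriate sign, the coordinate $b_{\lambda+\alpha}\pm tb_\lambda$ of
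this column is monic. Repeating this, we reach the highest weight.

\smallskip
{\bf Step 2.} Find $s$.
\smallskip

By \eqref{height}, the image of $I=\langle b_1,b_2\rangle$ in $S$ has height at
least two, so it is the unit ideal. Thus the $R$-module $Q=R[y]/I$ satisfies
$JQ=Q$. It is finitely generated because $b_1$ is monic. By Nakayama's lemma, some
$s\in1+J$ annihilates $Q$, that is, lies in $I$.

\smallskip
{\bf Step 3.} Replace $u$ by an element of $U_2(R[y])$.
\smallskip

Write $u=u'u''$, where $u''\in U_2(R[y])$ and $u'$ is a product of root elements
for roots $\alpha\in\Phi^+\setminus\Sigma_2$. Such a root is either $\beta_1$, or
involves neither $\beta_1$ nor $\beta_2$ and so is orthogonal to $\lambda_1$ and
$\lambda_2$. By \eqref{action}, the element $u'$ does not change the ideal
generated by the first two coordinates. Hence $u''$ serves as well as $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Endpoints}]
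For $i=0,\ldots,d$ in turn we choose
\[
u_i\in U_2(R[y]),\qquad s_i\in R\cap\langle(u_iv)_1,(u_iv)_2\rangle
\]
so that $s_i$ lies in no minimal prime over $\langle s_0,\ldots,s_{i-1}\rangle$.
To do so, pick a maximal ideal above each of these primes and apply
Lemma~\ref{prepare}. By induction $\hgt\langle s_0,\ldots,s_i\rangle>i$, and so
$s_0,\ldots,s_d$ generate the unit ideal.

Take $m$ large enough for Lemma~\ref{shift} to hold for all the pairs
$(u_iv,s_i)$. Write $1=\sum_{j=0}^d c_js_j^m$ with $c_j\in R$, and put
$a_i=\sum_{j<i}c_js_j^m$. Then $a_0=0$, $a_{d+1}=1$, and $a_{i+1}-a_i\in s_i^mR$.
By Lemma~\ref{shift},
\[
v(a_{i+1})\in u_i(a_{i+1})^{-1}\,E(R)^{\le|\Sigma_2|+12}\,u_i(a_i)\,v(a_i).
\]
Composing these relations and merging adjacent factors from $U_2(R)$, we get
\[
v(1)\in U_2(R)\bigl(E(R)^{\le|\Sigma_2|+12}\,U_2(R)\bigr)^{d+1}v(0)
\subseteq U(R)\,E(R)^{\le L(d+1)}\,v(0).\qedhere
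\]
\end{proof}

\begin{rem}
Several devices in this section are borrowed. The chain of shifts is Vaserstein's
method \cite{Vas}, as presented in \cite{GvozOrt} and \cite{Gvoz}, and $1_3+pq$ is
his matrix $\mu$. Writing it as a commutator in a larger group is a standard
trick. Correcting the remaining coordinates by an opposite unipotent radical, and
carrying a monic coordinate up the weight diagram, are ideas from
\cite[Section~7]{Gvoz}. The dilation $z\mapsto s^jz$ is Quillen's \cite{Quillen},
and Step~2 of Lemma~\ref{prepare} is familiar from Suslin's solution of Serre's
problem, see \cite[Chapter~III]{Lam}.
\end{rem}

\begin{rem}
We use $d+1$ shifts, whereas the count in \cite[Proposition~4.4]{Gvoz} allows for
$d$. The latter appears to be a slip, as the case $d=0$ shows. By
Theorem~\ref{main}, the bounds stated in \cite[Theorem~1.1]{Gvoz} hold
nevertheless.
\end{rem}

\end{document}
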